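\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\Sub}[1]{#1\text{-}\mathsf{Subset}}
\newcommand{\cred}{\leq_{\mathrm{c}}}
\newcommand{\ncred}{\nleq_{\mathrm{c}}}
\newcommand{\ocred}{\leq_{\mathrm{oc}}}
\newcommand{\X}{\mathcal{X}}
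\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Omniscient reductions to cohesiveness]{Omniscient reductions to cohesiveness and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cholak--Jockusch--Slaman proof of Ramsey's theorem for pairs takes a cohesive set, and then applies the pigeonhole principle to a partition defined from that set. We show that these two steps cannot be merged into one, even if they may be applied to arbitrarily complicated sets. There is a computable coloring of pairs such that every countable family of sets has a cohesive set that computes no infinite homogeneous set, and indeed no function dominating an infinite thin set. Thus $\RT^2_2$ is not omnisciently computably reducible to $\D^2_{<\infty}$ or to $\COH$. For triples, we show that no finite number of such steps suffices. In particular, there is an $\omega$-model of $\WKL_0$, $\RT^2_2$, and the pigeonhole principle for all arithmetical sets in which the thin set, free set, and rainbow Ramsey theorems for triples all fail.
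\end{abstract}

\maketitle

\section{Introduction}

Much of the reverse mathematics of Ramsey's theorem comes down to understanding the infinite pigeonhole principle. The separations of Ramsey's theorem for pairs from $\ACA_0$ and from $\WKL_0$, due to Seetapun~\cite{SS} and Liu~\cite{Liu}, can both be proved by showing that \emph{every} set has a suitably weak infinite subset in it or its complement (see also~\cite{DJ}). Results of this kind are purely combinatorial, as it does not matter how the set is defined. Other separations do depend on the set being simply definable, and it is often hard to tell whether this dependence is essential. In this paper we determine how much of Ramsey theory can be obtained from its one-dimensional principles when no limit is placed on the complexity of their instances. For background, see Hirschfeldt~\cite{Hirschfeldt} and Dzhafarov and Mummert~\cite{DM}.

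\subsection{Omniscient reductions}

As usual, we regard a $\Pi^1_2$ principle as a problem, with instances and solutions.

\begin{definition}
Let $\mathsf{P}$ and $\mathsf{Q}$ be problems.
\begin{enumerate}
\item $\mathsf{Q}$ is \emph{omnisciently computably reducible} to $\mathsf{P}$, written $\mathsf{Q} \ocred \mathsf{P}$, if for each instance $X$ of $\mathsf{Q}$ there is an instance $\widehat{X}$ of $\mathsf{P}$ such that $X \oplus \widehat{Y}$ computes a solution to $X$ whenever $\widehat{Y}$ is a solution to $\widehat{X}$.
\item $\mathsf{Q}$ is \emph{computably reducible} to $\mathsf{P}$, written $\mathsf{Q} \cred \mathsf{P}$, if in addition $\widehat{X}$ can be chosen computable from $X$.
\end{enumerate}
\end{definition}

\noindent Omniscient reductions were introduced by Monin and Patey~\cite{MP-enc}. They are very permissive: the instance $\widehat{X}$ is arbitrary, and the backward computation is nonuniform and has access to $X$. So a failure of $\ocred$ rules out all of the reducibilities studied by Dzhafarov~\cite{Dzh}, for a reason that has nothing to do with the complexity of $\widehat{X}$.

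\subsection{Ramsey's theorem}

Write $[Y]^n$ for the set of $n$-element subsets of $Y$, and let $f$ be a function on $[\omega]^n$ with values in $\omega$. A set $Y$ is \emph{homogeneous} for $f$ if $f$ is constant on $[Y]^n$. It \emph{omits} the color $j$ if $j \notin f([Y]^n)$, and is \emph{thin} if it omits some color. It is \emph{free} if $f(F) \notin Y \setminus F$ for all $F \in [Y]^n$, and is a \emph{rainbow} if $f$ is injective on $[Y]^n$.

\begin{statement}[$\RT^n_k$]
Every $f : [\omega]^n \to k$ has an infinite homogeneous set.
\end{statement}

\begin{statement}[$\TS^n$, $\FS^n$, $\RRT^n_2$]
Every $f : [\omega]^n \to \omega$ has an infinite thin set ($\TS^n$) and an infinite free set ($\FS^n$). If $f$ takes no value more than twice, it has an infinite rainbow ($\RRT^n_2$).
\end{statement}

\noindent The last three principles were studied in~\cite{CGHJ} and~\cite{CM}. They are very weak consequences of Ramsey's theorem: by Wang~\cite{Wang}, none implies $\ACA_0$, for any $n$. A homogeneous set for $\min\{f,1\}$ is thin for $f$, and so is a free set with one element removed. Hence a lower bound for $\TS^n$ is also one for $\RT^n_2$ and $\FS^n$.

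An infinite set $H$ is \emph{cohesive} for a family of sets if for each $R$ in the family, either $H \cap R$ or $H \setminus R$ is finite.

\begin{statement}[$\COH$]
Every countable family of sets has a cohesive set.
\end{statement}

\begin{statement}[$\Sub{\Sigma^0_n}$]
Every $\Sigma^0_n$-definable set (with parameters) has an infinite subset in it or its complement.
\end{statement}

\noindent A coloring $f$ of pairs is \emph{stable} if $\lim_y f(x,y)$ exists for all $x$. The restriction of $\RT^2_k$ to stable colorings is $\SRT^2_k$, while $\D^2_k$ asks only for an infinite set on which $x \mapsto \lim_y f(x,y)$ is constant. The subscript $<\infty$ means that any finite number of colors is allowed. Thus $\D^2_k$ is the pigeonhole principle for $\Delta^0_2$ partitions, and under $\ocred$ it is just $\RT^1_k$. Note that a single cohesive set, for a suitable family, computes solutions to any countably many prescribed instances of $\RT^1_{<\infty}$, $\D^2_{<\infty}$, $\Sub{\Sigma^0_n}$, and $\COH$.

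Cholak, Jockusch, and Slaman~\cite{CJS} split $\RT^2_2$ into $\COH$ and $\SRT^2_2$, and asked whether $\SRT^2_2$ alone implies $\RT^2_2$. Chong, Slaman, and Yang~\cite{CSY} refuted this with a nonstandard model. In pursuit of an $\omega$-model, Dzhafarov~\cite{Dzh} separated $\COH$ from $\SRT^2_2$ under uniform and strong computable reducibility, and this was extended in~\cite{DPSW}. The $\omega$-model was finally built by Monin and Patey~\cite{MP}. Their forcing makes essential use of the fact that the partition is $\Delta^0_2$. So does the easy proof that $\RT^2_2 \ncred \SRT^2_2$, which rests on Jockusch's computable coloring with no infinite $\Delta^0_2$ homogeneous set~\cite{Jockusch}.

Cholak, Dzhafarov, Hirschfeldt, and Patey~\cite{CDHP}, and then Dzhafarov and Patey~\cite[Question 1.7]{DP}, proposed to isolate the combinatorial content of the problem by asking about omniscient reductions to $\D^2_2$ and $\D^2_{<\infty}$. (One cannot use $\SRT^2_2$ here, because an arbitrary stable coloring can force its homogeneous sets to be as sparse as we like; see~\cite[Proposition 2.2]{CDHP}.) Dzhafarov and Patey ruled out reductions that use a hyperarithmetical instance and only finitely many backward functionals. These papers put $\COH$ on the left of the reduction. We put $\RT^2_2$ there, as in the original problem of~\cite{CJS}, and we also consider repeated applications.

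\begin{definition}
An instance $X$ of a problem is \emph{solvable in $n$ rounds} if there is a countable family such that for each of its cohesive sets $H_1$, there is a countable family such that for each of its cohesive sets $H_2$, and so on $n$ times, $X \oplus H_1 \oplus \cdots \oplus H_n$ computes a solution to $X$. No restriction is placed on the families. A problem is solvable in $n$ rounds if all its instances are.
\end{definition}

\noindent Solvability in one round is the same as being $\ocred \COH$. The proof in~\cite{CJS} solves any $f : [\omega]^2 \to k$ in two rounds. First take $\{c_0 < c_1 < \cdots\}$ cohesive for the sets $\{y : f(x,y) = j\}$. Then take a cohesive set for the sets $\{n : \lim_m f(c_n,c_m) = j\}$, and thin out. The second family depends on the outcome of the first round, and the issue is whether a more clever choice of family could avoid this.

\begin{question}\label{Q:main}
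\
\begin{enumerate}
\item Is $\RT^2_2 \ocred \D^2_{<\infty}$, or at least $\RT^2_2 \ocred \COH$?
\item Is $\TS^3$ or $\RRT^3_2$ solvable in finitely many rounds? Does either follow from the principles $\Sub{\Sigma^0_n}$ taken together?
\end{enumerate}
\end{question}

\noindent Neither part can be settled by cone avoidance, which all of these principles enjoy, or by counting jumps. For instance, Le Hou\'erou, Levy Patey, and Mimouni~\cite{LPM} showed that $\Sub{\Sigma^0_n}$ has an $\omega$-model of low$_n$ sets. By~\cite{CGHJ}, it then does not imply $\TS^{n+1}$, but here the exponent grows with $n$.

We answer both parts negatively. In Theorem~\ref{T:pairs} we construct a \emph{computable} coloring of pairs such that every countable family has a cohesive set relative to which all infinite thin sets are hyperimmune. For $\RT^2_2$, this removes both restrictions from the theorem of Dzhafarov and Patey. We make no claim about the form of their question with $\COH$ on the left. In Theorem~\ref{T:triples} we construct computable instances of $\TS^3$ and $\RRT^3_2$ that are not solvable in any finite number of rounds, and we deduce an $\omega$-model separation from the whole pigeonhole hierarchy. Both proofs go through a criterion for building cohesive sets for arbitrary families, which is given in Section~\ref{S:covering}.

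Throughout, $\sigma$, $\tau$, and $\rho$ denote finite sets, and $\sigma < Y$ means that every element of $\sigma$ is less than every element of $Y$. Intervals are intervals of $\omega$, so $[a,b]$ is empty if $b < a$. An infinite set is \emph{$H$-hyperimmune} if no $H$-computable function dominates its principal function. We use the low and hyperimmune-free basis theorems of Jockusch and Soare~\cite{JS}.

\section{Cohesive sets for arbitrary families}\label{S:covering}

We use a form of Mathias forcing in which the reservoir need not be contained in the sets for which we are becoming cohesive. Taking classes of sets as reservoirs follows Liu~\cite{Liu}, and the use of partition regular notions of largeness follows Monin and Patey~\cite{MP-pigeons}.

\begin{definition}\label{D:reservoir}
A \emph{reservoir} is a nonempty closed subclass of $2^\omega$ whose members are all infinite. Let $\X$ and $\Y$ be reservoirs.
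\begin{enumerate}
\item $[\sigma,\X]$ is the class of all sets $\sigma \cup Y$ such that $\sigma < Y$ and $Y$ is a finite or infinite subset of some member of $\X$.
\item $\Y \leq_\tau \X$ if for each $Y \in \Y$, we have $\tau < Y$, and $\tau \cup Y$ is contained in some member of $\X$. We omit the subscript when $\tau = \emptyset$.
\item If $\tau \neq \emptyset$ is contained in some member of $\X$, then $\X/\tau$ is the reservoir $\{X \setminus [0,\max \tau] : \tau \subseteq X \in \X\}$.
\end{enumerate}
\end{definition}

\noindent The following facts are immediate, the first by compactness.
\begin{itemize}
\item The class $[\sigma,\X]$ is closed.
\item We have $\X/\tau \leq_\tau \X$, and $\Y \leq_\tau \X$ implies $\Y \leq \X$.
\item If $\mathcal{Z} \leq_\tau \Y \leq \X$, then $\mathcal{Z} \leq_\tau \X$.
\item If $\Y \leq_\tau \X$ and $\sigma < \tau$, then $[\sigma \cup \tau,\Y] \subseteq [\sigma,\X]$.
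\end{itemize}

\begin{definition}\label{D:covering}
Let $\mathfrak{X}$ be a nonempty collection of reservoirs, closed under the operations $\X \mapsto \X/\tau$. A \emph{requirement} is any class $\R \subseteq 2^\omega$.
\begin{enumerate}
\item A set $A$ \emph{serves} $(\sigma,\R)$ below $\X \in \mathfrak{X}$ if there are a finite $\tau \subseteq A$ with $\sigma < \tau$, and a $\Y \in \mathfrak{X}$ with $\Y \leq_\tau \X$, such that every infinite member of $[\sigma \cup \tau,\Y]$ belongs to $\R$.
\item A collection $\mathfrak{R}$ of requirements has the \emph{covering property} over $\mathfrak{X}$ if the following holds for all $\X \in \mathfrak{X}$, all $k \geq 1$, all $\sigma_0,\ldots,\sigma_{k-1}$, and all $\R_0,\ldots,\R_{k-1} \in \mathfrak{R}$. If $A_0 \cup \cdots \cup A_{k-1}$ contains a member of $\X$, then some $A_i$ serves $(\sigma_i,\R_i)$ below $\X$.
\end{enumerate}
\end{definition}

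\begin{lemma}\label{L:covering}
Suppose $\mathfrak{R}$ is countable and has the covering property over $\mathfrak{X}$. Then every countable family of sets has a cohesive set that belongs to every member of $\mathfrak{R}$.
\end{lemma}

\begin{proof}
All reservoirs in this proof belong to $\mathfrak{X}$. Call a set $A$ \emph{useless} for $\X$ if there are $\sigma$ and $\R \in \mathfrak{R}$ such that $A$ does not serve $(\sigma,\R)$ below $\X$. Call $B$ \emph{$\X$-small} if there is a finite, possibly empty, collection of sets useless for $\X$ whose union contains all but finitely many elements of $B \cap X$, for each $X \in \X$. The union of two $\X$-small sets is $\X$-small. If $\Y \leq \X$, then sets useless for $\X$ are useless for $\Y$, and so $\X$-small sets are $\Y$-small.

The set $\omega$ is never $\X$-small. Otherwise, fix $X \in \X$. For large $n \in X$, the member $X \setminus [0,n]$ of $\X/\{n\}$ would be covered by finitely many sets useless for $\X/\{n\}$, contrary to the covering property.

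Call $B$ \emph{$\X$-large} if it is not $\Y$-small for any $\Y \leq \X$. Thus $\omega$ is always $\X$-large, and an $\X$-large set is $\Y$-large for all $\Y \leq \X$. If $B$ is $\X$-large, it also has the following properties.
\begin{enumerate}
\item $B$ serves $(\sigma,\R)$ below $\X$ for all $\sigma$ and all $\R \in \mathfrak{R}$, since a useless set is small.
\item $B \cap X$ is infinite for some $X \in \X$, since otherwise the empty collection shows that $B$ is small.
\item For each set $R$ there is a $\Y \leq \X$ such that $B \cap R$ or $B \setminus R$ is $\Y$-large. Indeed, if $B \cap R$ is not $\X$-large, it is $\Y$-small for some $\Y \leq \X$, and then $B \setminus R$ is $\Y$-large.
\end{enumerate}

Now fix a countable family. We build triples $(\sigma_s,\X_s,B_s)$ with $B_s$ being $\X_s$-large, starting with $\sigma_0 = \emptyset$, $B_0 = \omega$, and any $\X_0$. At each step we choose a finite $\tau \subseteq B_s$ with $\sigma_s < \tau$, and arrange that $\sigma_{s+1} = \sigma_s \cup \tau$, that $\X_{s+1} \leq_\tau \X_s$, and that $B_{s+1} \subseteq B_s$. There are three kinds of steps, which we dovetail. By (1), for a given $\R \in \mathfrak{R}$ we can put all infinite members of $[\sigma_{s+1},\X_{s+1}]$ into $\R$. By (2), we can take $\tau$ to be a singleton and $\X_{s+1} = \X_s/\tau$. By (3), for a given $R$ in the family we can make $B_{s+1}$ a subset of $R$ or of its complement.

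Then $H = \bigcup_s \sigma_s$ is infinite. It is cohesive because $H \setminus \sigma_s \subseteq B_s$ for all $s$. The classes $[\sigma_s,\X_s]$ are closed and decreasing, and $\sigma_s$ belongs to the $s$th one. So $H$ belongs to all of them, and hence to every $\R \in \mathfrak{R}$.
\end{proof}

\section{Colorings of pairs}\label{S:pairs}

In this section we prove the following theorem.

\begin{theorem}\label{T:pairs}
There is a computable coloring $f : [\omega]^2 \to \omega$ with the following property. Every countable family of sets has a cohesive set $H$ such that every infinite thin set for $f$ is $H$-hyperimmune.
\end{theorem}

Let $\mathfrak{X}$ be the collection of reservoirs that are $\Pi^0_1$ classes. For a functional $\Phi$ and a color $j$, let $\R_{\Phi,j}$ be the class of all $H$ such that either $\Phi^H$ is partial, or no infinite set omitting $j$ meets all of the intervals $[a,\Phi^H(a)]$. We build $f$ so that these requirements have the covering property over $\mathfrak{X}$.

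In this section, for a finite set $F$, we write $\Phi^F(a)\downarrow = b$ only if $a$, $b$, the running time, and all oracle queries are at most $\max F$. Such computations persist when larger elements are added to $F$. If $H$ is infinite, then every convergent computation from $H$ is of this form for some initial segment $F$ of $H$.

We call the sequence of values $f(x,y)$ for $y > x$ the \emph{column} $x$, and the values $f(x,y)$ for $x < y$ the \emph{row} $y$. There are two ways to keep an infinite set $Y$ that omits $j$ away from a number $y$. One is to \emph{lock} column $y$ to $j$, that is, to make it eventually constant with value $j$, as in~\cite[Section 5]{Dzh}. The other applies if $Y$ is already known to meet a finite set $G$: we give row $y$ the value $j$ on all of $G$. Locks alone cannot work. Different sides of a cover may need different locks on the same column, and in any case stable colorings are solvable in one round.

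We therefore combine the two methods. The first interval that a side produces is placed in a \emph{group} of columns that remain unlocked. Later we hold these columns at that side's color while other sides produce their intervals. When the side produces a second interval, the rows created in those periods are already excluded for it, and we lock only the remaining columns. The searches for the various sides are nested, much as in the generalization of Seetapun's argument in~\cite[Section 2]{Dzh}. Since we do not know the cover, many such searches must share the same groups. We schedule them so that a search that runs forever obstructs only searches it has made unnecessary.

\subsection{The strategies}

A \emph{task} consists of a primitive recursive binary tree $T$ with class of paths $\X$, a number $k \geq 1$, and for each $i < k$ a finite set $\sigma_i$, a functional $\Phi_i$, and a color $j_i$. We call the numbers $i < k$ \emph{sides}. Fix a computable list of all tasks, with repetitions, in which the sets $\sigma_i$ of the $e$th task are contained in $[0,e)$. Each entry of the list has its own strategy, and earlier entries have higher priority.

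At any time, a strategy has the following finite data.
\begin{itemize}
\item It has a tree of \emph{nodes}. A node is a sequence $\seq{(i_1,\tau_1,D_1),\ldots,(i_r,\tau_r,D_r)}$, where the $i_s$ are distinct sides, the $\tau_s$ are finite sets, and the $D_s$ are intervals. Each node is either \emph{waiting} or \emph{done}, and waiting nodes are leaves.
\item Each done node $\nu$ has a finite set $G_\nu$ of columns, its \emph{group}.
\item A node is \emph{open} if it is waiting or has a waiting descendant. Each open node $\nu$ has a \emph{marker} $m_\nu \in \omega$. Each open done node has a \emph{pointer} to one of its open children. We write $\lambda(\nu)$ for the waiting node reached from an open node $\nu$ by following pointers.
\item It has a finite set of \emph{locked} columns, each with a color.
\end{itemize}
The strategy \emph{controls} the columns that it has locked or put in a group. To \emph{start} the strategy at stage $t$ is to discard all its data, and give it the tree whose only node is the root, waiting, with marker $t+1$. Markers will always exceed the numbers in the sets $\sigma_i$, in the nodes, and in the columns controlled by this strategy or by one of higher priority.

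\begin{definition}\label{D:ready}
Let $\lambda = \seq{(i_1,\tau_1,D_1),\ldots,(i_r,\tau_r,D_r)}$ be a node.
\begin{enumerate}
\item The \emph{$\lambda$-level} of a side $i$ is $s$ if $i = i_s$, and is $0$ if $i$ does not occur in $\lambda$. Let $\sigma_i^\lambda$ be $\sigma_i \cup \tau_s$ in the first case and $\sigma_i$ in the second.
\item Let $y$ exceed all numbers in the groups of the proper initial segments of $\lambda$. For $1 \leq s \leq r$, say $y$ \emph{blocks} $s$ if $f(x,y) = j_{i_s}$ for all $x \in G_{\lambda \res (s-1)}$. The \emph{$\lambda$-level} of $y$ is the largest $s$ that $y$ does not block, or $0$ if there is none.
\item A \emph{$\lambda$-witness} in $[m,t]$ is a triple $(i,\rho,D)$ such that $\rho \subseteq [m,t]$, such that $D = [a,b]$ for some $a \geq m$ with $\Phi_i^{\sigma_i^\lambda \cup \rho}(a)\downarrow = b$, and such that no element of $D$ has $\lambda$-level greater than that of $i$.
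\item Let $\nu$ be an open node of length $s$ with $\lambda(\nu) = \lambda$. Then $\nu$ is \emph{ready} at stage $t$ if the following holds. Suppose $X \subseteq [0,t]$, viewed as a string of length $t+1$, lies on $T$ and contains $\tau_1 \cup \cdots \cup \tau_s$. Suppose $c$ maps $X \cap [m_\nu,t]$ into the set of sides of $\lambda$-level at most $s$. Then there is a $\lambda$-witness $(i,\rho,D)$ in $[m_\nu,t]$ with $\rho \subseteq c^{-1}(i)$.
\end{enumerate}
\end{definition}

\noindent In (3), $m$ will always be a marker. By our convention on computations, $\rho$ is then nonempty and $D \subseteq [m,t]$. Readiness is decidable once the rows up to $t$ have been defined.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{T:pairs}]
\emph{Construction.} At stage $t$, we first define row $t$. If $x < t$ is locked, let $f(x,t)$ be its color. If $x$ is in the group of an open node whose pointer is at a child with last entry $(i,\tau,D)$, let $f(x,t) = j_i$. Otherwise, let $f(x,t) = 0$.

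Next we go through the strategies $e < t$ in order, until one of them acts. A strategy whose root is not open does nothing. Otherwise, follow the pointers from its root to a waiting node $\lambda$, and say that a node on this path \emph{fires} if it and all its initial segments are ready.

If $\lambda$ does not fire, then each node $\nu$ that fires resets $m_\nu$ to $t+1$, and moves its pointer to its next open child, in a fixed cyclic order.

If $\lambda = \seq{(i_1,\tau_1,D_1),\ldots,(i_r,\tau_r,D_r)}$ fires, the strategy \emph{acts}, as follows.
\begin{itemize}
\item Each $y \in [m_\lambda,t]$ of $\lambda$-level $s \geq 1$ is locked with color $j_{i_s}$. Those of $\lambda$-level $0$ form the group $G_\lambda$.
\item The node $\lambda$ is declared done. It receives a waiting child $\lambda^\frown(i,\rho,D)$ for each $\lambda$-witness $(i,\rho,D)$ in $[m_\lambda,t]$ such that $i$ has $\lambda$-level $0$. Note that $D \subseteq G_\lambda$ for each such child.
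\item All open nodes receive the marker $t+1$, and each open done node points to its first open child.
\item All strategies $e'$ with $e < e' < t$ are started anew.
\end{itemize}
Finally, we start strategy $t$. This completes the construction.

\medskip
\emph{Verification.} When a strategy acts, the columns in $[m_\lambda,t]$ are not controlled by it or by any strategy of higher priority, and strategies of lower priority give up their columns. So the instructions for each row are unambiguous, and $f$ is total and computable.

Between two starts, a strategy acts only finitely often, because its tree is finitely branching and has height at most $k$, and each action turns a waiting node into a done one. By induction, each strategy is started only finitely often. After its last start, every column it locks stays locked forever.

We will need one more observation. The pointer of a node moves only when the strategy acts or that node fires, and then the markers of all its initial segments are reset. So while $m_\nu$ is unchanged, no pointer at or below $\nu$ moves. By the definition of the rows, it follows that at any stage $t$,
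\begin{equation}\label{E:level}
\text{every $y \in [m_\nu,t]$ has $\lambda(\nu)$-level at most $|\nu|$.}
\end{equation}

We now check the covering property. Fix a task whose class $\X$ is a reservoir, a set $X \in \X$, and sets $A_0,\ldots,A_{k-1}$ that cover $X$. We must show that some $A_i$ serves $(\sigma_i,\R_{\Phi_i,j_i})$ below $\X$. Consider the final tree of a strategy for this task. Call a node \emph{true} if $\tau \subseteq X \cap A_i$ for each of its entries $(i,\tau,D)$. The root is true, so we may fix a true node
\[
\mu = \seq{(i_1,\tau_1,D_1),\ldots,(i_r,\tau_r,D_r)}
\]
of greatest length.

\medskip
Case 1: $\mu$ is done. Say it fired at stage $t$, with marker $m$. Map each element of $X \cap [m,t]$ to the least $i$ such that $A_i$ contains it. As $\mu$ was ready, there is a $\mu$-witness $(i,\rho,D)$ in $[m,t]$ with $\rho \subseteq X \cap A_i$. If $i$ had $\mu$-level $0$, then $\mu$ would have a true child. So $i = i_s$ for some $s \geq 1$.

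No infinite set $Y$ omitting $j_i$ meets both $D_s$ and $D$. To see this, suppose $x \in Y \cap D_s$ and $y \in Y \cap D$. The $\mu$-level of $y$ is at most $s$. If it is $s$, then $y$ is locked with color $j_i$, so $f(y,z) = j_i$ for all large $z \in Y$. If it is less than $s$, then $y$ blocks $s$. Since $x \in D_s \subseteq G_{\mu \res (s-1)}$, this gives $f(x,y) = j_i$. Either way, $Y$ does not omit $j_i$.

Let $\tau = \tau_s \cup \rho$, which is a subset of $X \cap A_i$. For every $H \in [\sigma_i \cup \tau,\X/\tau]$, both $D_s$ and $D$ are of the form $[a,\Phi_i^H(a)]$. Hence $\tau$ and $\X/\tau$ show that $A_i$ serves $(\sigma_i,\R_{\Phi_i,j_i})$ below $\X$.

\medskip
Case 2: $\mu$ is waiting. We consider only stages after the strategy's last start and last action, so $\mu$ never fires. Let $\nu$ be the shortest initial segment of $\mu$ that fires only finitely often, and let $s = |\nu|$. From some stage on, $m = m_\nu$ and $\lambda = \lambda(\nu)$ are constant. The node $\lambda$ need not be $\mu$, but it extends $\nu$.

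There are infinitely many stages at which $\nu$ is not ready. This is clear if $s = 0$. If $s \geq 1$, the parent of $\nu$ fires infinitely often, and its pointer cycles through its open children, which include $\nu$. So it fires infinitely often while pointing to $\nu$. At almost all of these stages $\nu$ does not fire, and hence is not ready.

Let $\mathcal{P}$ be the class of all pairs $(X^*,c)$ such that:
\begin{itemize}
\item $X^* \in \X$, and $X^*$ contains $\tau_1 \cup \cdots \cup \tau_s$;
\item $c$ maps $X^* \setminus [0,m)$ into the set of sides of $\lambda$-level at most $s$;
\item for no $t$ is there a $\lambda$-witness $(i,\rho,D)$ in $[m,t]$ with $\rho \subseteq c^{-1}(i)$.
\end{itemize}
This is a bounded $\Pi^0_1$ class. By K\"onig's lemma and the preceding paragraph, it is nonempty.

We claim that there are a side $i$ of $\lambda$-level exactly $s$, and a nonempty $\Pi^0_1$ class $\mathcal{Q} \subseteq \mathcal{P}$, such that $c^{-1}(i)$ is infinite for all $(X^*,c) \in \mathcal{Q}$.

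If $s \geq 1$, take $i = i_s$ and $\mathcal{Q} = \mathcal{P}$. Let $\pi$ be the parent of $\nu$, and consider the stages $t$ at which $\pi$ fires while pointing to $\nu$. The corresponding intervals $[m_\pi,t]$ are pairwise disjoint. For almost all of them, $m_\pi \geq m$ and $\lambda(\pi) = \lambda$. If $c^{-1}(i)$ missed such an interval, then $c$ would map $X^* \cap [m_\pi,t]$ to sides of $\lambda$-level at most $s-1$. The readiness of $\pi$ would then yield a witness that the definition of $\mathcal{P}$ forbids. So $c^{-1}(i)$ is infinite.

If $s = 0$, go through the sides of $\lambda$-level $0$ in order, beginning with the class $\mathcal{P}$. If $c^{-1}(i)$ is finite for some member of the current class, say contained in $[0,n]$, pass to the subclass where $c^{-1}(i) \subseteq [0,n]$ and go on to the next side. This cannot happen for every side, since each $X^*$ is infinite. The first side for which it does not happen proves the claim.

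Now let $\tau = \tau_s$ if $s \geq 1$, and $\tau = \emptyset$ if $s = 0$. Then $\sigma_i^\lambda = \sigma_i \cup \tau$, and $\tau \subseteq A_i$ because $\nu$ is true. Let $\Y = \{c^{-1}(i) : (X^*,c) \in \mathcal{Q}\}$. As a computable image of a bounded $\Pi^0_1$ class, $\Y$ is a $\Pi^0_1$ class. So $\Y \in \mathfrak{X}$, and clearly $\Y \leq_\tau \X$. By~\eqref{E:level}, every $y \geq m$ has $\lambda$-level at most $s$. Hence, if we had $\Phi_i^{\sigma_i \cup \tau \cup \rho}(m)\downarrow = b$ for some finite subset $\rho$ of a member of $\Y$, then $(i,\rho,[m,b])$ would be a forbidden witness. Thus $\Phi_i^H(m)$ diverges for every infinite $H \in [\sigma_i \cup \tau,\Y]$, and again $A_i$ serves $(\sigma_i,\R_{\Phi_i,j_i})$ below $\X$.

\medskip
This proves the covering property. By Lemma~\ref{L:covering}, every countable family has a cohesive set $H$ that belongs to all the $\R_{\Phi,j}$. Suppose an infinite set $Y$ omits $j$ and is not $H$-hyperimmune. Then some total function $\Phi^H$ bounds the principal function of $Y$ everywhere, so $Y$ meets every interval $[a,\Phi^H(a)]$. This contradicts $H \in \R_{\Phi,j}$.
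\end{proof}

\subsection{Consequences}

The following answers Question~\ref{Q:main}(1).

\begin{corollary}\label{C:oc}
None of $\RT^2_2$, $\FS^2$, and $\TS^2$ is omnisciently computably reducible to $\COH$. Hence none is omnisciently computably reducible to $\D^2_{<\infty}$ or $\RT^1_{<\infty}$, or computably reducible to any $\Sub{\Sigma^0_n}$. In each case, the failure is witnessed by a computable instance.
\end{corollary}

\begin{proof}
Use the coloring $f$ of Theorem~\ref{T:pairs} for $\TS^2$ and $\FS^2$, and $\min\{f,1\}$ for $\RT^2_2$. Every solution computes an infinite thin set for $f$. But every countable family has a cohesive set that computes no such set, and a cohesive set for a suitable family computes a solution to any given instance of the other principles listed.
\end{proof}

Nor does it help to follow the cohesive set with any number of applications of weak K\"onig's lemma.

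\begin{corollary}
There is a computable coloring $[\omega]^2 \to 2$ such that for every countable family of sets, some $\omega$-model of $\WKL_0$ contains a cohesive set for the family but no infinite homogeneous set for the coloring.
\end{corollary}

\begin{proof}
Take $\min\{f,1\}$ and $H$ as in the theorem. Iterating the hyperimmune-free basis theorem relative to $H$ gives an $\omega$-model of $\WKL_0$ that contains $H$ and in which every function is dominated by an $H$-computable one. No member of this model is $H$-hyperimmune.
\end{proof}

\noindent For example, the family may consist of all hyperarithmetical sets.

\section{Colorings of triples}\label{S:triples}

We now turn to repeated applications, for which we need a property of oracles that survives each round. We will fix a $\Delta^0_2$ partition of $\omega$ into very long intervals, and ensure that many of them remain long relative to the oracle. Keeping infinitely many of them long would be an ordinary preservation of hyperimmunity. But we need finitely many prescribed intervals to be long \emph{simultaneously}, somewhat as in the two-dimensional arguments of~\cite{LST} and~\cite{LP}. The length needed for one interval then depends on which elements were added to the generic set in the previous one, and for a wrong choice of elements the relevant search may not halt. We get around this by measuring length with a restricted class of functions computed from the jump. The class is closed under the first-jump control of~\cite{CJS}, yet is dominated by a single $\Delta^0_2$ function.

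\subsection{Tame functions}

We begin with a standard fact about low Scott sets.

\begin{lemma}\label{L:scott}
To each set $Z$ one can assign a sequence of sets $P^Z = \seq{P^Z_m : m \in \omega}$ such that:
\begin{enumerate}
\item $(Z \oplus P^Z)'$ is uniformly computable from $Z'$;
\item from $m$ and an index for a $\Pi^0_1(Z \oplus P^Z_m)$ class of $k$-tuples of sets, one can compute $n_0,\ldots,n_{k-1}$ such that $(P^Z_{n_0},\ldots,P^Z_{n_{k-1}})$ belongs to the class whenever it is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty binary tree $T$, let $T^+$ consist of $T$ together with, if $T$ is finite, all extensions of its longest strings. This tree is infinite, is uniformly computable from $T$, and equals $T$ if $T$ is infinite. Computably assign to each triple $(m,e,k)$ its own $k$ numbers, all larger than $m$. Consider the sequences $\seq{P_m : m \in \omega}$ in which, for each triple, the join of the $k$ sets with those numbers is a path through $T^+$, where $T$ is the $e$th nonempty tree primitive recursive in $Z \oplus P_m$. These sequences form a nonempty $\Pi^0_1(Z)$ class, uniformly in $Z$. Apply the uniform low basis theorem.
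\end{proof}

We drop the superscript $Z$ when it is understood. In this section, computations from finite sets have their ordinary meaning, and $[\sigma,X]$ denotes $\{\sigma \cup Y : \sigma < Y \subseteq X\}$ for any set $X$. Call an index $e$ \emph{total} if the $e$th Turing functional with oracle $Z'$ is a total function for \emph{every} set $Z$. We denote this function by $h_e^Z$.

\begin{lemma}\label{L:star}
There is a computable operation that takes each tuple $(e_0,\ldots,e_{k-1})$ of total indices to a total index $e^*$ with the following property. Let $Z$ be any set, let $a \in \omega$, and let $b = h_{e^*}^Z(a)$. Suppose $\sigma_0,\ldots,\sigma_{k-1} \subseteq [0,a)$ and $m \leq a$, and suppose $P_m$ is infinite and contained in $A_0 \cup \cdots \cup A_{k-1}$. Then there are sets $\tau_0,\ldots,\tau_{k-1}$ and numbers $n < b$ and $i < k$ such that:
\begin{enumerate}
\item $\tau_l \subseteq A_l \cap P_m \cap [a,b)$ and $\tau_l < P_n$ for each $l < k$;
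\item $P_n$ is an infinite subset of $P_m \setminus [0,a)$;
\item $h_{e_i}^{Z \oplus G}(a) < b$ for every $G \in [\sigma_i \cup \tau_i,P_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $Z$, $a$, $\sigma_0,\ldots,\sigma_{k-1} \subseteq [0,a)$, and $m \leq a$, without assuming for now that $P_m$ is infinite. We describe a finitely branching tree of \emph{states}. A state consists of finite sets $\tau_0,\ldots,\tau_{k-1}$, a number $n$, and for each $i < k$ a finite list of answers to queries of the form ``is $q \in (Z \oplus G)'$?''. In every state, $P_n$ and the $\tau_i$ will be subsets of $P_m \setminus [0,a)$ with $\tau_i < P_n$, and the answers on the $i$th list will be correct for all $G \in [\sigma_i \cup \tau_i,P_n]$. In the initial state, the $\tau_i$ and the lists are empty, and $P_n = P_m \setminus [0,a)$.

Given a state, run the $e_i$th functional on input $a$ for each $i$, using the $i$th list as the oracle. This list is correct for $G = \sigma_i \cup \tau_i$, and $e_i$ is total. So the computation either halts or reaches a query $q_i$ that is not on the list. If one of the computations halts, the state is terminal. Otherwise, let $\mathcal{C}$ be the $\Pi^0_1(Z \oplus P_n)$ class of tuples $(C_0,\ldots,C_{k-1})$ with union $P_n$ such that
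\[
q_i \notin (Z \oplus (\sigma_i \cup \tau_i \cup \rho))' \quad\text{for all $i < k$ and all finite $\rho \subseteq C_i$.}
\]

Case 1: $\mathcal{C}$ is nonempty. Lemma~\ref{L:scott} gives a member $(P_{n_0},\ldots,P_{n_{k-1}})$. The state has $k$ successors. In the $i$th, we replace $n$ by $n_i$, and add the answer ``no'' for $q_i$ to the $i$th list.

Case 2: $\mathcal{C}$ is empty. By compactness, we can find a finite set of pairs $(i,\rho)$, with $\rho \subseteq P_n$ finite and $q_i \in (Z \oplus (\sigma_i \cup \tau_i \cup \rho))'$, such that every tuple with union $P_n$ has $\rho \subseteq C_i$ for one of these pairs. The state has one successor for each pair. In it, we replace $\tau_i$ by $\tau_i \cup \rho$ and add the answer ``yes'' for $q_i$ to the $i$th list. We also replace $n$ by an index for the set of elements of $P_n$ that exceed $\rho$ and the use of the computation putting $q_i$ in the jump.

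In both cases the new answer is correct on the new class $[\sigma_i \cup \tau_i,P_n]$, and all $k$ classes only shrink, so the old answers remain correct.

The tree has no infinite branch. Along such a branch, some list $i$ would grow infinitely often. The union $G$ of the sets $\sigma_i \cup \tau_i$ along the branch lies in all the corresponding classes $[\sigma_i \cup \tau_i,P_n]$, so all answers on that list would be correct for $G$. The computation of $h_{e_i}^{Z \oplus G}(a)$ would then make infinitely many queries, although $e_i$ is total. By K\"onig's lemma the tree is finite, and by Lemma~\ref{L:scott} it can be computed uniformly from $Z'$.

For each $a$ there are only finitely many choices of $\sigma_0,\ldots,\sigma_{k-1}$ and $m$. Let $h_{e^*}^Z(a)$ be the least number that exceeds every element of a set $\tau_i$, every index $n$, and every output of a halting computation occurring in any of the corresponding trees. This defines a total index $e^*$, computably from $(e_0,\ldots,e_{k-1})$.

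Finally, suppose $P_m$ is infinite and covered by the $A_i$. Starting from the initial state, choose in Case 1 a successor with $P_{n_i}$ infinite, and in Case 2 a successor with $\rho \subseteq A_i$. We reach a terminal state in which the computation for some $i$ has halted, and this state satisfies (1)--(3).
\end{proof}

We need two simpler constructions of total indices. First, let $e_B$ be a total index such that $h_{e_B}^Z(a)$ is the maximum of $a$ and all values obtained by running one of the first $a$ functionals with oracle $Z$ on input $a$. Thus $h_{e_B}^Z$ eventually dominates every $Z$-computable function. Second, by Lemma~\ref{L:scott}(1), from a total index $e$ we can compute a total index $e^\dagger$ with $h_{e^\dagger}^Z = h_e^{Z \oplus P^Z}$ for all $Z$.

\begin{definition}
The set of \emph{tame} indices is the least set containing $e_B$ and closed under the operations $e \mapsto e^\dagger$ and $(e_0,\ldots,e_{k-1}) \mapsto e^*$.
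\end{definition}

\noindent The tame indices are total, and they form a c.e.\ set. Hence there is a $\emptyset'$-computable sequence $0 = a_0 < a_1 < \cdots$ such that for each tame $e$, we have $h_e^\emptyset(a_u) < a_{u+1}$ for almost all $u$. Fix such a sequence, and define
\[
J_u = [a_u,a_{u+1}) \qquad\text{and}\qquad U_e^Z = \{u : h_e^Z(a_u) < a_{u+1}\}.
\]
We think of $U_e^Z$ as the set of intervals that remain long for $h_e^Z$.

\subsection{A preservation theorem}

\begin{theorem}\label{T:preserve}
Let $\I$ be an ideal on $\omega$ that contains the finite sets but not $\omega$. Suppose $\I = \bigcup_p \K_p$, where each $\K_p$ is a closed subclass of $2^\omega$ and is closed under subsets. Let $\W$ be the class of all $Z$ such that $U_e^Z \notin \I$ for every tame $e$. Then $\emptyset \in \W$, and the following hold for every $Z \in \W$.
\begin{enumerate}
\item If $Y \leq_{\mathrm{T}} Z$ is infinite, then $\{u : Y \cap J_u \neq \emptyset\} \notin \I$.
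\item $Z \oplus P^Z \in \W$.
\item Every countable family of sets has a cohesive set $H$ with $Z \oplus H \in \W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $U_e^\emptyset$ is cofinite, so $\emptyset \in \W$. For (1), the function taking $a$ to the least element of $Y \setminus [0,a)$ is $Z$-computable, so it is eventually dominated by $h_{e_B}^Z$. Hence $Y$ meets $J_u$ for almost all $u \in U_{e_B}^Z$. Part (2) holds because $U_e^{Z \oplus P^Z} = U_{e^\dagger}^Z$.

For (3), let $\mathfrak{X}$ consist of the singletons $\{P_m\}$ with $P_m$ infinite. By Lemma~\ref{L:scott}(2), this collection is nonempty and closed under the operations $\X \mapsto \X/\tau$. For tame $e$ and $p \in \omega$, let
\[
\R_{e,p} = \{H : U_e^{Z \oplus H} \notin \K_p\}.
\]
By Lemma~\ref{L:covering}, it suffices to show that these requirements have the covering property. So fix an infinite set $P_m \subseteq A_0 \cup \cdots \cup A_{k-1}$, and for each $i < k$ a finite set $\sigma_i$ and a requirement $\R_{e_i,p_i}$. Let $e^*$ be the tame index obtained from $(e_0,\ldots,e_{k-1})$. Let $U$ be the set of all $u \in U_{e^*}^Z$ such that $a_u$ exceeds $m$ and every element of every $\sigma_i$. Since $Z \in \W$, we have $U \notin \I$.

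The class of unions $K_0 \cup \cdots \cup K_{k-1}$ with $K_i \in \K_{p_i}$ is closed, by compactness, and is contained in $\I$. So some finite set $F \subseteq U$ is not such a union.

Go through the elements $u$ of $F$ in increasing order, applying Lemma~\ref{L:star} at $a = a_u$. After each application, add the resulting sets $\tau_l$ to the current sets $\sigma_l$, and replace the current index $m$ by $n$. As $h_{e^*}^Z(a_u) < a_{u+1}$, the new sets and the new index lie below $a_{u+1}$, so the hypotheses of the lemma hold at the next element of $F$. The application at $u$ yields a side $i(u)$ such that $u \in U_{e_{i(u)}}^{Z \oplus G}$ for every $G$ in the new class $[\sigma_{i(u)},P_m]$. Later applications only shrink this class.

By the choice of $F$, there is an $i$ such that $F_i = \{u \in F : i(u) = i\}$ is not in $\K_{p_i}$. Returning to the original meaning of $\sigma_i$ and $m$, let $\tau \subseteq A_i$ be the set of all elements added on side $i$, and let $n$ be the final index. Then $\sigma_i < \tau$ and $\{P_n\} \leq_\tau \{P_m\}$. Every $G \in [\sigma_i \cup \tau,P_n]$ satisfies $F_i \subseteq U_{e_i}^{Z \oplus G}$, and so belongs to $\R_{e_i,p_i}$, since $\K_{p_i}$ is closed under subsets. Thus $A_i$ serves $(\sigma_i,\R_{e_i,p_i})$ below $\{P_m\}$.
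\end{proof}

\subsection{Consequences}

It remains to choose the ideal.

\begin{theorem}\label{T:triples}
There are computable instances $f$ of $\TS^3$ and $g$ of $\RRT^3_2$, and a class $\W$ containing $\emptyset$, such that the following hold for every $Z \in \W$.
\begin{enumerate}
\item $Z$ computes no infinite thin set for $f$ and no infinite rainbow for $g$.
\item There is a set $P$ of PA degree over $Z$ with $Z \oplus P \in \W$.
\item Every countable family of sets has a cohesive set $H$ with $Z \oplus H \in \W$.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{matching} is a finite set of pairwise disjoint two-element subsets of $\omega$. Fix a computable coloring $d : [\omega]^2 \to \omega$ and a computable sequence of matchings $\seq{M_w : w \in \omega}$ with the following property. For every finite partial function $\gamma$ from $\omega$ to $\omega$ and every matching $M$, there are infinitely many $w$ such that $M_w = M$ and $d(u,w) = \gamma(u)$ for all $u$ in the domain of $\gamma$. These can be obtained by listing each pair $(\gamma,M)$ infinitely often.

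Say that a set $U$ is \emph{of type $j$} if it omits the color $j$ for $d$. Say that it is \emph{of rainbow type} if one can choose $y_u \in J_u$ for each $u \in U$ so that $\{y_u,y_v\} \notin M_w$ whenever $u < v < w$ are in $U$. The sets of any one type form a class that is closed under subsets, and is closed in $2^\omega$; for rainbow type, the latter follows from K\"onig's lemma, as each $J_u$ is finite. Let $\I$ be the collection of finite unions of sets that have some type. It is an ideal containing all finite sets. For each finite list of types, the unions of sets of those types form a closed class that is closed under subsets, and $\I$ is the union of these countably many classes.

We claim $\omega \notin \I$. Suppose $\omega$ is the union of sets $U_0,\ldots,U_{k-1}$, each having a type. We may assume they are pairwise disjoint. For each infinite $U_i$ of some type $j$, choose $u \in U_i$ and put $\gamma(u) = j$. For each other infinite $U_i$, fix numbers $y_u$ witnessing that it is of rainbow type, choose $u < v$ in $U_i$, and put $\{y_u,y_v\}$ into $M$. Since the $U_i$ are disjoint, $\gamma$ is a function and $M$ is a matching. Choose $w$ for $(\gamma,M)$ as above, larger than all the chosen $u$ and $v$ and all elements of the finite sets $U_i$. Then $w$ belongs to some infinite $U_i$, contrary to the type of that set.

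Let $\W$ be the class given by Theorem~\ref{T:preserve}. Then (2) and (3) hold, with $P = P^Z$. To define the colorings, let $\operatorname{ind}(x)$ be the number $u$ with $x \in J_u$. This function is $\emptyset'$-computable, so it has a computable approximation $\operatorname{ind}_s$. For $x < y < s$, let
\[
f(x,y,s) = \begin{cases} d(\operatorname{ind}_s(x),\operatorname{ind}_s(y)) & \text{if } \operatorname{ind}_s(x) < \operatorname{ind}_s(y),\\ 0 & \text{otherwise,}\end{cases}
\]
and
\[
g(x,y,s) = \begin{cases} \seq{x',y,s} & \text{if $x' < x$ and } \{x',x\} \in M_{\operatorname{ind}_s(y)},\\ \seq{x,y,s} & \text{if there is no such $x'$.}\end{cases}
\]
Since each $M_w$ is a matching, $g$ is well defined and takes no value more than twice.

Let $Y$ be infinite, let $U = \{u : Y \cap J_u \neq \emptyset\}$, and choose $y_u \in Y \cap J_u$ for each $u \in U$. If $u < v$ are in $U$, then $f(y_u,y_v,s) = d(u,v)$ for all large $s \in Y$. So if $Y$ omits $j$ for $f$, then $U$ is of type $j$. If $u < v < w$ are in $U$ and $\{y_u,y_v\} \in M_w$, then $g(y_u,y_w,s) = g(y_v,y_w,s)$ for all large $s \in Y$. So if $Y$ is a rainbow for $g$, then $U$ is of rainbow type. In either case $U \in \I$, and (1) follows from Theorem~\ref{T:preserve}(1).
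\end{proof}

The next two corollaries answer Question~\ref{Q:main}(2).

\begin{corollary}\label{C:rounds}
For $n \geq 3$, each of $\TS^n$, $\FS^n$, and $\RRT^n_2$ has a computable instance that is not solvable in any finite number of rounds.
\end{corollary}

\begin{proof}
Whatever families are presented, part (3) of the theorem lets us keep the join of the cohesive sets in $\W$. By part (1), this gives the result for $n = 3$. For larger $n$, color $x_1 < \cdots < x_n$ by $f(x_1,x_2,x_3)$, or by $\seq{g(x_1,x_2,x_3),x_4,\ldots,x_n}$.
\end{proof}

\begin{corollary}\label{C:model}
There is an $\omega$-model of $\WKL_0$, $\COH$, $\RT^2_{<\infty}$, and $\Sub{\Sigma^0_n}$ for all $n$, in which $\TS^3$, $\FS^3$, and $\RRT^3_2$ all fail.
\end{corollary}

\begin{proof}
Let $Z_0 = \emptyset$. Given $Z_s \in \W$, choose $H$ cohesive for all sets arithmetical in $Z_s$ with $Z_s \oplus H \in \W$. Then choose $P$ of PA degree over $Z_s \oplus H$ so that $Z_{s+1} = (Z_s \oplus H) \oplus P$ is in $\W$. The sets computable from some $Z_s$ form an $\omega$-model of $\WKL_0$, $\COH$, and every $\Sub{\Sigma^0_n}$. It satisfies $\RT^2_{<\infty}$ by the two-round argument in the introduction, which uses only arithmetical families. It contains $f$ and $g$, but no infinite thin or free set for $f$ and no infinite rainbow for $g$.
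\end{proof}

\section{Summary and questions}

Table~\ref{Tb:rounds} lists the least number of rounds in which each principle is solvable. The first two lines are elementary. The upper bound in the third line is the argument of~\cite{CJS}, together with the computable reduction of $\FS^2$ to $\RT^2_6$ from~\cite{CGHJ}, and the lower bound is Corollary~\ref{C:oc}. The last line is Corollary~\ref{C:rounds}. For $\RT^n_k$ itself it also follows from cone avoidance~\cite{DJ,Jockusch}.

\begin{table}[h]
\begin{tabular}{ll}
Principle & Rounds needed\\ \hline
$\RT^1_k$ & $0$\\
$\SRT^2_k$ & $1$\\
$\RT^2_k$, $\FS^2$, $\TS^2$ & $2$\\
$\RT^n_k$, $\FS^n$, $\TS^n$, $\RRT^n_2$ for $n \geq 3$ & no finite number
\end{tabular}
\medskip
\caption{Rounds of cohesiveness for arbitrary families, with $k \geq 2$.}\label{Tb:rounds}
\end{table}

The proof of Theorem~\ref{T:pairs} uses the fact that a single element of a thin set already excludes certain rows. For transitive subtournaments it takes two elements to do so, and for linear orders the columns cannot be locked independently. We were not able to overcome either difficulty.

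\begin{question}
Is the Erd\H{o}s--Moser theorem solvable in one round? Is the ascending or descending sequence principle?
\end{question}

\noindent Corollary~\ref{C:oc} says that arbitrary colorings of singletons do not solve computable colorings of pairs. Since $\TS^n$ avoids cones even for arbitrary instances~\cite{Wang}, the same issue arises at every exponent.

\begin{question}
For $n \geq 2$, is $\TS^{n+1} \ocred \TS^n$? Is $\FS^{n+1} \ocred \FS^n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CDHP} P.~A. Cholak, D.~D. Dzhafarov, D.~R. Hirschfeldt, and L.~Patey, \emph{Some results concerning the $\SRT^2_2$ vs.\ $\COH$ problem}, Computability \textbf{9} (2020); arXiv:1901.10326.

\bibitem{CGHJ} P.~A. Cholak, M.~Giusto, J.~L. Hirst, and C.~G. Jockusch, Jr., \emph{Free sets and reverse mathematics}, in: Reverse Mathematics 2001, Lect. Notes Log. 21, 2005, 104--119.

\bibitem{CJS} P.~A. Cholak, C.~G. Jockusch, Jr., and T.~A. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic \textbf{66} (2001), 1--55.

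\bibitem{CSY} C.~T. Chong, T.~A. Slaman, and Y.~Yang, \emph{The metamathematics of stable Ramsey's theorem for pairs}, J. Amer. Math. Soc. \textbf{27} (2014), 863--892.

\bibitem{CM} B.~F. Csima and J.~R. Mileti, \emph{The strength of the rainbow Ramsey theorem}, J. Symbolic Logic \textbf{74} (2009), 1310--1324.

\bibitem{Dzh} D.~D. Dzhafarov, \emph{Strong reductions between combinatorial principles}, J. Symbolic Logic \textbf{81} (2016), 1405--1431.

\bibitem{DJ} D.~D. Dzhafarov and C.~G. Jockusch, Jr., \emph{Ramsey's theorem and cone avoidance}, J. Symbolic Logic \textbf{74} (2009), 557--578.

\bibitem{DM} D.~D. Dzhafarov and C.~Mummert, \emph{Reverse Mathematics: Problems, Reductions, and Proofs}, Springer, 2022.

\bibitem{DP} D.~D. Dzhafarov and L.~Patey, \emph{$\COH$, $\SRT^2_2$, and multiple functionals}, Computability \textbf{10} (2021); arXiv:1905.00321.

\bibitem{DPSW} D.~D. Dzhafarov, L.~Patey, R.~Solomon, and L.~B. Westrick, \emph{Ramsey's theorem for singletons and strong computable reducibility}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1343--1355.

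\bibitem{Hirschfeldt} D.~R. Hirschfeldt, \emph{Slicing the Truth}, World Scientific, 2015.

\bibitem{Jockusch} C.~G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic \textbf{37} (1972), 268--280.

\bibitem{JS} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{LPM} Q.~Le Hou\'erou, L.~Levy Patey, and A.~Mimouni, \emph{The reverse mathematics of the pigeonhole hierarchy}, arXiv:2407.01236.

\bibitem{LST} M.~Lerman, R.~Solomon, and H.~Towsner, \emph{Separating principles below Ramsey's theorem for pairs}, J. Math. Log. \textbf{13} (2013), 1350007.

\bibitem{Liu} J.~Liu, \emph{$\RT^2_2$ does not imply $\WKL_0$}, J. Symbolic Logic \textbf{77} (2012), 609--620.

\bibitem{LP} L.~Liu and L.~Patey, \emph{The reverse mathematics of the thin set and Erd\H{o}s--Moser theorems}, J. Symbolic Logic \textbf{87} (2022), 313--346.

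\bibitem{MP-enc} B.~Monin and L.~Patey, \emph{$\Pi^0_1$-encodability and omniscient reductions}, Notre Dame J. Form. Log. \textbf{60} (2019), 1--12.

\bibitem{MP-pigeons} B.~Monin and L.~Patey, \emph{Pigeons do not jump high}, Adv. Math. \textbf{352} (2019); arXiv:1803.09771.

\bibitem{MP} B.~Monin and L.~Patey, \emph{$\SRT^2_2$ does not imply $\RT^2_2$ in $\omega$-models}, Adv. Math. \textbf{389} (2021); arXiv:1905.08427.

\bibitem{SS} D.~Seetapun and T.~A. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic \textbf{36} (1995), 570--582.

\bibitem{Wang} W.~Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math. \textbf{261} (2014), 1--25.

\end{thebibliography}

\end{document}
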